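\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\let\ol\overline
\newcommand\m{\mathrm{m}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Cl}{\operatorname{Cl}_2}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\begin{document}

\title[Boyd's hyperelliptic families]{On Boyd's hyperelliptic families:\\ the exact range of coincidence and two evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertin and Zudilin showed that two families of polynomials, $P_k$ and $Q_{k+2}$, defining curves of genus~2 have equal Mahler measures for real $k\ge4$. We prove that $\m(P_k)<\m(Q_{k+2})$ for every other complex~$k$. We also establish the two evaluations left open in their paper: $\m(P_4)=\m(Q_6)=-\frac13L'(E,0)$ for an elliptic curve $E$ of conductor~224, and Boyd's formula for $\m(Q_{-1})$ in terms of Dirichlet $L$-values.
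\end{abstract}

\subjclass[2020]{Primary 11R06; Secondary 11F67, 11G55, 19F27, 33E05}
\keywords{Mahler measure, $L$-value, elliptic dilogarithm, modular equation}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Among the families whose logarithmic Mahler measures were computed by D.~Boyd in~\cite{Boy98} are
$$
P_k(x,y)=(x^2+x+1)(y^2+x)+kx(x+1)y
$$
and
$$
Q_k(x,y)=(x^2+x+1)(y^2+x^2)+(x^4+kx^3+(2k-4)x^2+kx+1)y.
$$
His data suggest that, for integers $k\ge4$, the measures $\m(P_k)$ and $\m(Q_{k+2})$ equal one and the same rational multiple of $L'(E_k,0)$, where
$$
E_k:y^2=x^3+(k^2-24)x^2-16(k^2-9)x.
$$
M.\,J.~Bertin and W.~Zudilin \cite[Theorems 1 and 2]{BZ17} brought in a third family, $R_k(x,y)=y^3-y+x^3-x+kxy$, and proved for real $k$ that
\begin{equation}
\m(P_k)=\m(Q_{k+2})\quad\text{if } k\ge4,
\qquad
\m(P_k)=\m(R_k)\quad\text{if } |k|\ge\frac{16}{3\sqrt3}.
\label{BZ}
\end{equation}
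M.~Lal\'\i n and G.~Wu \cite{LW19} later reproved the first identity, in the same range, by means of the regulator. H.~Liu and H.~Qin \cite{LQ19} found many similar identities numerically. These works neither compare $\m(P_k)$ with $\m(Q_{k+2})$ for the remaining $k$ nor prove a relation of the common value to $L'(E_k,0)$.

Our first theorem settles the comparison for all values of the parameter.

\begin{theorem}
\label{th1}
For every complex $k$,
$$
0\le\m(Q_{k+2})-\m(P_k)\le\m(Q_2).
$$
Equality holds on the left if and only if $k$ is real and $k\ge4$, and on the right if and only if $k=0$.
\end{theorem}

The proof gives an integral formula for the difference. At $k=-3$ the integral can be evaluated, and this proves a conjecture of Boyd \cite[Eq.~(3-12)]{Boy98} that is recorded as open in \cite[Section~4]{BZ17}. We write $\chi_D$ for the quadratic character of discriminant~$D$.

\begin{theorem}
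\label{th2}
We have $\m(Q_{-1})=\frac13L'(\chi_{-7},-1)+\frac16L'(\chi_{-15},-1)$.
\end{theorem}

The shape of such formulae is explained by the theory of Boyd and F.~Rodriguez-Villegas \cite{BRV03}, which in general leaves the rational coefficients undetermined. Our proof uses their evaluation of $\m(P_3)$ and a dilogarithm identity of D.~Zagier~\cite{Zag86}.

The principal result solves the other problem raised in \cite[Section~4]{BZ17}. It concerns the curve $E_4$, which has conductor 224, rank~1 and no complex multiplication.

\begin{theorem}
\label{th3}
We have
$$
\m(P_4)=\m(Q_6)=\m(R_4)=\frac{56}{3\pi^2}L(E_4,2)=-\frac13L'(E_4,0).
$$
\end{theorem}

To our knowledge, the common value in \eqref{BZ} has not previously been identified with an explicit multiple of $L'(E_k,0)$ for any~$k$. As noted in \cite{BZ17}, the curve $R_4=0$ is not parametrised by modular units. We therefore proceed in two steps. The method of M.~Rogers and Zudilin \cite{RZ12}, combined with the modular equation of degree~7, expresses $L(E_4,2)$ as the regulator of an auxiliary symbol. We then connect that symbol to the one governing $\m(Q_6)$ through five functions of degree~3. This second step follows the technique of incident lines of A.~Goncharov and A.~Levin \cite{GL98} and A.~Mellit \cite{Mel19}, applied here to points of infinite order over $\mathbb Q(\sqrt{-2},\sqrt{-3})$.

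Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sD} and~\ref{sQ}, and Theorem~\ref{th3} in Sections \ref{sL} and~\ref{sE}. Section~\ref{sfinale} treats the range of the second identity in~\eqref{BZ} and says what remains open.

\section{The difference of the measures}
\label{sD}

Put $\delta(k)=\m(Q_{k+2})-\m(P_k)$. This function is continuous. It tends to $0$ as $|k|\to\infty$, because both measures are $\log|k|+o(1)$. We first take $k$ real and different from $0,\pm3$.

With $a=2+x+x^{-1}$ and $B=a^2+(k-2)a-2$ we have
\begin{equation}
x^{-3}y^{-1}Q_{k+2}(x,xy)=(a-1)(y+y^{-1})+B.
\label{Qab}
\end{equation}
Since $\m(x^2+x+1)=0$, Jensen's formula gives
$$
\m(Q_{k+2})=\frac1\pi\int_0^4\arcosh\max\biggl\{1,\frac{|B|}{2|a-1|}\biggr\}\frac{\d a}{\sqrt{a(4-a)}}.
$$
The integrand is locally absolutely continuous in $k$, and
$$
B+2(a-1)=a^2+ka-4,\qquad B-2(a-1)=a(a+k-4).
$$
Let $I_+$ (respectively, $I_-$) be the part of $(0,4)$ on which both of these expressions are positive (respectively, negative). Differentiation under the integral sign, justified by Fubini's theorem, yields
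\begin{equation}
\pi\frac{\d}{\d k}\m(Q_{k+2})=\biggl(\int_{I_+}-\int_{I_-}\biggr)\frac{\d a}{\sqrt{\Phi_k(a)}},
\label{dq}
\end{equation}
where
$$
\Phi_k(a)=(4-a)(a+k-4)(a^2+ka-4).
$$

This quartic has four real zeroes $e_1<e_2<e_3<e_4$, the smallest being $e_1=-(k+\sqrt{k^2+16})/2<0$. It is positive on $(e_1,e_2)$ and $(e_3,e_4)$. As for any such quartic, the integrals of $\Phi_k^{-1/2}$ over the two intervals are equal; call their value $\varpi(k)$. The real substitution $a=4(v+k^2-k)/(v-4k)$ satisfies
$$
\frac{(\d a)^2}{\Phi_k(a)}=\frac{(\d v)^2}{-(v+12)(v^2+k^2v-4k^2)}.
$$
Hence $\varpi(k)$ is also the integral of $(-(v+12)(v^2+k^2v-4k^2))^{-1/2}$ between the two largest zeroes of the cubic. In particular, it is even in~$k$. For $k>0$ the latter integral equals $\pi\,\d\m(P_k)/\d k$ by \cite[Section~1]{BZ17}. Since $\m(P_{-k})=\m(P_k)$, we get
\begin{equation}
\pi\frac{\d}{\d k}\m(P_k)=\sign(k)\,\varpi(k).
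\label{dp}
\end{equation}

If $k<0$, then $I_+$ is empty and $I_-=(0,e_2)$. If $k>0$, then $e_4=4$ and $I_+=(e_3,e_4)$, while $I_-=(0,e_2)$ for $k<4$ and $I_-$ is empty for $k\ge4$. Subtracting \eqref{dp} from \eqref{dq} we obtain the following.

\begin{proposition}
\label{prop1}
For real $k\ne0,\pm3$,
$$
\pi\delta'(k)=\begin{cases}
\displaystyle\int_{e_1}^0\Phi_k(a)^{-1/2}\,\d a>0 &\text{if } k<0,\\[3mm]
\displaystyle-\int_0^{e_2}\Phi_k(a)^{-1/2}\,\d a<0 &\text{if } 0<k<4,\\[3mm]
0 &\text{if } k>4.
\end{cases}
$$
\end{proposition}

For $k>0$ this reformulates the computation in \cite[Section~2]{BZ17}.

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Recall that $\delta(\pm\infty)=0$. By Proposition~\ref{prop1}, the function $\delta$ increases strictly on $(-\infty,0]$, decreases strictly on $[0,4]$ and vanishes on $[4,\infty)$. Moreover, $\delta(0)=\m(Q_2)$ because $\m(P_0)=0$. This proves the theorem for real~$k$.

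Both \eqref{Qab} and
$$
x^{-4}y^{-1}P_k(x^2,xy)=(x^2+1+x^{-2})(y+y^{-1})+k(x+x^{-1})
$$
are linear in $k$, with coefficients that are real on the torus $|x|=|y|=1$. In each case the coefficient of $k$ has Mahler measure~$0$. Thus each of our two measures is the mean over the torus of $\log|k-T(x,y)|$, for some real-valued function~$T$. For real $T$ and nonreal $k$,
$$
\log|k-T|=\frac{|\Im k|}\pi\int_{-\infty}^\infty\frac{\log|s-T|}{|s-k|^2}\,\d s.
$$
The bound $\log|s-T|\le\log(1+|s|)+\log(1+|T|)$ allows us to average this over the torus and interchange the integrations. The result is
$$
\delta(k)=\frac{|\Im k|}\pi\int_{-\infty}^4\frac{\delta(s)\,\d s}{|s-k|^2}\qquad\text{for } k\notin\mathbb R.
$$
The Poisson kernel is positive and has total mass~1, so $0<\delta(k)<\delta(0)$.
\end{proof}

\section{The measure of $Q_{-1}$}
\label{sQ}

We use two known evaluations. The first is
\begin{equation}
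\m(P_3)=\tfrac16L'(\chi_{-15},-1),
\label{P3}
\end{equation}
proved in \cite[Example~3]{BRV03}. The second involves the Clausen function $\Cl(\phi)=\sum_{n\ge1}n^{-2}\sin n\phi$ at $\alpha=2\arctan\sqrt7$:
\begin{equation}
3\Cl(\alpha)-3\Cl(2\alpha)+\Cl(3\alpha)=\frac{7\sqrt7}4L(\chi_{-7},2)=\pi L'(\chi_{-7},-1).
\label{Zag}
\end{equation}
It is due to Zagier \cite{Zag86}; the present form is derived in \cite[Section~5]{BBBZ10}.

\begin{proposition}
\label{prop2}
We have $\delta(-3)=\frac13L'(\chi_{-7},-1)$.
\end{proposition}

\begin{proof}
Integrate the first formula of Proposition~\ref{prop1} over $k<-3$, and replace the variable $k$ with $b=a(a+k-4)/(1-a)$. Then $k=4-a-b+b/a$ and $4-b=-(a^2+ka-4)/(1-a)$, so that
$$
\pi\delta(-3)=\iint\limits_{a<0,\ 0<b<4,\ k<-3}\frac{\d a\,\d b}{\sqrt{a(a-4)b(4-b)}}.
$$
The substitution
$$
a=-\frac{4(1-c)}{c(1+t^2)},\qquad b=\frac{4(1-c)t^2}{1+t^2}
$$
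maps the domain $0<c<1$, $t>0$ bijectively onto the domain $a<0$, $0<b<4$. Its inverse is given by $c=(4-b)/(4-a)$ and $t^2=-b/(ac)$. Under this substitution,
$$
\frac{\d a\,\d b}{\sqrt{a(a-4)b(4-b)}}=\frac{\d c}c\,\frac{2\,\d t}{1+t^2},
\qquad
k+3=\frac{(1+ct^2)\bigl(4-c(t^2-3)\bigr)}{c(1+t^2)}.
$$
The condition $k<-3$ therefore means that $t>\sqrt7$ and $4/(t^2-3)<c<1$. Putting $t=\tan(\phi/2)$ we find
\begin{align*}
\pi\delta(-3)&=\int_{\sqrt7}^\infty\log\frac{t^2-3}4\,\frac{2\,\d t}{1+t^2}
=\int_\alpha^\pi\log\frac{|1-e^{i\phi}|\,|1-e^{3i\phi}|}{|1-e^{2i\phi}|^2}\,\d\phi\\
&=\Cl(\alpha)-\Cl(2\alpha)+\tfrac13\Cl(3\alpha).
\end{align*}
Now apply~\eqref{Zag}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
We have $\m(Q_{-1})=\m(P_{-3})+\delta(-3)$ and $\m(P_{-3})=\m(P_3)$. The claim follows from \eqref{P3} and Proposition~\ref{prop2}.
\end{proof}

\section{The $L$-value of conductor 224}
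\label{sL}

The curve $E_4$ is isomorphic to $y^2=x^3-2x^2-7x$, which is 2-isogenous to
$$
E:Y^2=X^3+X^2+2X.
$$
These curves form the isogeny class \texttt{224a} of \cite{Cre97}, with root number $-1$. The functional equation gives
\begin{equation}
L'(E,0)=-\frac{56}{\pi^2}L(E,2).
\label{FE}
\end{equation}
In this section we write $L(E,2)$ as an elementary integral.

We use Jacobi's theta functions $\theta_2(q),\theta_3(q),\theta_4(q)$, normalised so that $\theta_3(q)=\sum_{n\in\mathbb Z}q^{n^2}$, and the notation $\eta_d(q)=q^{d/24}\prod_{n\ge1}(1-q^{dn})$. Summation indices below run over the positive integers. The Eisenstein series
$$
\Psi(q)=\sum_{m,n}\chi_8(m)\chi_{-4}(n)q^{mn},
\qquad
\Theta(q)=1+2\sum_{m,n}\chi_{-8}(m)q^{mn}=\theta_3(q)\theta_3(q^2)
$$
have weight 1, character $\chi_{-8}$ and levels 32 and~8, respectively. Both characters in $\Psi$ are nontrivial, so $\Psi$ vanishes at the cusps $0$ and~$\infty$.

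\begin{lemma}
\label{lem1}
The newform attached to $E$ is $f(q)=\Psi(q)\Theta(q^{14})-\Psi(q^7)\Theta(q^2)$.
\end{lemma}

\begin{proof}
Both forms lie in $M_2(\Gamma_0(224))$, for which the Sturm bound is $2\cdot384/12=64$. Both have the expansion
\begin{align*}
&q-2q^3-q^7+q^9-4q^{11}-4q^{13}-2q^{17}-6q^{19}+2q^{21}+8q^{23}-5q^{25}\\
&\quad+4q^{27}+2q^{29}-4q^{31}+8q^{33}+10q^{37}+8q^{39}-10q^{41}+4q^{43}+4q^{47}\\
&\quad+q^{49}+4q^{51}-2q^{53}+12q^{57}+10q^{59}-8q^{61}-q^{63}+O(q^{65}).\qedhere
\end{align*}
\end{proof}

Let $\rho(q)=\theta_2(q^4)/\theta_3(q^4)$. This is the square root of the elliptic modulus of nome $q^4$, and it increases from $0$ to $1$ on $0<q<1$.

\begin{lemma}
\label{lem2}
For $t>0$, $q=e^{-2\pi t}$ and $p=e^{-\pi/(8t)}$,
\begin{align*}
\arcsin\rho(q)&=2\sum_{m,n}\frac{\chi_{-8}(m)\chi_{-4}(n)}n\,q^{mn},\\
\arsinh\frac1{\rho(q)}&=\log(1+\sqrt2)+\sqrt8\sum_{m,n}\frac{\chi_8(n)}n\,p^{mn}.
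\end{align*}
\end{lemma}

\begin{proof}
Jacobi's imaginary transformation gives $\rho(q)=\theta_4(p)/\theta_3(p)$. Hence the first formula holds in the limit $q\to0$ and the second in the limit $p\to0$, and it suffices to compare derivatives. We have the classical identities
\begin{alignat*}{2}
q\frac{\d\log\rho}{\d q}&=\theta_4(q^4)^4, &\qquad \sqrt{1-\rho^2}&=\frac{\theta_4(q^2)}{\theta_3(q^4)},\\
p\frac{\d\log\rho}{\d p}&=-\frac{\theta_2(p)^4}4, &\qquad \sqrt{1+\rho^2}&=\frac{\sqrt2\,\theta_3(p^2)}{\theta_3(p)}.
\end{alignat*}
Together with the product expansions of the theta functions, they reduce the two claims to
\begin{align*}
\frac{\eta_4^9\eta_{16}^2}{\eta_2^2\eta_8^5}(q)&=\sum_{m,n}m\chi_{-8}(m)\chi_{-4}(n)q^{mn},
&
\frac{\eta_2^3\eta_4\eta_8^2}{\eta_1^2}(p)&=\sum_{m,n}m\chi_8(n)p^{mn}.
\end{align*}
These are identities between holomorphic modular forms of weight 2 and character $\chi_8$, of levels 32 and~8. The Sturm bounds are 8 and~2. Both sides of the first identity are $q+2q^3-4q^5-8q^7+O(q^9)$, and both sides of the second are $p+2p^2+O(p^3)$.
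\end{proof}

For positive integers $j,l$ define
$$
I(j,l)=\int_{q=0}^{q=1}\arsinh\frac1{\rho(q^j)}\;\d\arcsin\rho(q^l).
$$

\begin{lemma}
\label{lem3}
We have $I(7,1)-I(1,7)=56L(E,2)/\pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem2}, the quantity $I(j,l)-\frac\pi2\log(1+\sqrt2)$ equals
$$
4\sqrt8\,\pi l\sum_{m,n,m',n'}\frac{m'}n\chi_8(n)\chi_{-8}(m')\chi_{-4}(n')
\int_0^\infty\exp\Bigl(-\frac{\pi mn}{8jt}-2\pi lm'n't\Bigr)\d t,
$$
and the series converges absolutely. Following \cite{RZ12}, we replace $t$ with $nt/m'$ in each term. The expression becomes
$$
4\sqrt8\,\pi l\int_0^\infty\Psi(q^l)\,\frac{\Theta(e^{-\pi/(8jt)})-1}2\,\d t,\qquad q=e^{-2\pi t}.
$$
The term $-1$ contributes $-\sqrt8\,L(\chi_8,1)L(\chi_{-4},1)=-\frac\pi2\log(1+\sqrt2)$. The transformation law of $\theta_3$ gives $\Theta(e^{-\pi/(8jt)})=2\sqrt8\,jt\,\Theta(q^{2j})$. Therefore
$$
I(j,l)=32\pi jl\int_0^\infty\Psi(q^l)\Theta(q^{2j})\,t\,\d t.
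$$
We conclude by Lemma~\ref{lem1} and the formula $\int_0^\infty f(q)\,t\,\d t=L(E,2)/(4\pi^2)$.
\end{proof}

\begin{proposition}
\label{prop3}
We have
$$
\frac{14}\pi L(E,2)=\int_0^\infty\arccot\sqrt{z-1+2/z}\;\frac{\d z}z.
$$
\end{proposition}

\begin{proof}
Put $r_1=\rho(q)$ and $r_2=\rho(q^7)$, so that $r_2<r_1$. Let $\Omega$ be the region of the unit square between the curve $(r,s)=(r_1,r_2)$, $0<q<1$, and its mirror image in the diagonal. Lemma~\ref{lem3} says that
$$
\frac{56}\pi L(E,2)=\iint_\Omega\frac{\d r\,\d s}{s\sqrt{(1-r^2)(1+s^2)}}.
$$
For each $w\in(0,1)$ there is a unique $q$ with $r_1r_2=w^2$, and the hyperbola $rs=w^2$ meets $\Omega$ in the arc $r_2<r<r_1$. Consequently
\begin{equation}
\frac{56}\pi L(E,2)=\int_0^1\frac{2\,\d w}w\int_{r_2}^{r_1}\frac{r\,\d r}{\sqrt{(1-r^2)(r^2+w^4)}}
=2\int_0^1(\psi_1-\psi_2)\frac{\d w}w,
\label{lens}
\end{equation}
where $\psi_i\in(0,\pi/2)$ is determined by $\sin^2\psi_i=(r_i^2+w^4)/(1+w^4)$.

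In our notation, the classical modular equation of degree~7 \cite[Chapter~19, Entry~19(i)]{Ber91} reads
$$
(1-r_1^4)(1-r_2^4)=(1-w)^8.
$$
So the numbers $(1+r_1^2)(1+r_2^2)$ and $(1-r_1^2)(1-r_2^2)$ have product $(1-w)^8$ and sum $2(1+w^4)$. It follows that they are $(M+N)^2$ and $(M-N)^2$, where
$$
M=1-w+w^2,\qquad N=\sqrt{w(2-3w+2w^2)};
$$
indeed, $M^2+N^2=1+w^4$ and $M^2-N^2=(1-w)^4$. Introduce
$$
h=\frac{2(1-w)^2}w,\qquad \xi=\frac{(1+w)N}{w(1-w)}=\sqrt{h+9+\frac8h}.
$$
Then
$$
\cos(\psi_1-\psi_2)=\frac{(M-N)+w^2(M+N)}{1+w^4}=\frac{\xi-3}{\xi-1},
$$
that is, $\psi_1-\psi_2=2\arccot\sqrt{\xi-2}$.

We have $\d w/w=-\d h/\sqrt{h(h+8)}$, and $\xi$ is invariant under $h\mapsto8/h$. Thus \eqref{lens} turns into
$$
\frac{14}\pi L(E,2)=\int_{\sqrt8}^\infty\arccot\sqrt{\xi-2}\,\biggl(\sqrt{\frac h{h+8}}+\frac1{\sqrt{h+1}}\biggr)\frac{\d h}h.
$$
Squaring shows that the sum in parentheses equals $\sqrt{\xi^2+2\xi-7}/\xi$. Also,
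$$
\frac{\d h}h=\frac{2\xi\,\d\xi}{h-8/h}=\frac{2\xi\,\d\xi}{\sqrt{(\xi^2+2\xi-7)(\xi^2-2\xi-7)}}.
$$
Hence
$$
\frac{14}\pi L(E,2)=2\int_{1+\sqrt8}^\infty\frac{\arccot\sqrt{\xi-2}}{\sqrt{\xi^2-2\xi-7}}\,\d\xi,
$$
and the two-to-one substitution $\xi=1+z+2/z$ completes the proof.
\end{proof}

\section{The elliptic dilogarithm}
\label{sE}

For rational functions $F_1,F_2$ on $E$ with divisors $\sum m_i(A_i)$ and $\sum n_j(B_j)$, set
$$
F_1\diamond F_2=\sum_{i,j}m_in_j(A_i-B_j),\qquad
\eta(F_1,F_2)=\log|F_1|\,\d\arg F_2-\log|F_2|\,\d\arg F_1.
$$
Let $\gamma$ generate the subgroup of $H_1(E(\mathbb C),\mathbb Z)$ on which complex conjugation acts as~$-1$. We use Bloch's theorem \cite{Blo00} (see also \cite[Section~1]{Mel19}) in the following form. There is a real-valued function $A\mapsto[A]$ on $E(\mathbb C)$, a constant multiple of the elliptic dilogarithm, whose linear extension to divisors has these properties:
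\begin{itemize}
\item[(a)] $[-A]=-[A]$ and $[\,\ol A\,]=[A]$;
\item[(b)] $[F\diamond(1-F)]=0$ for every nonconstant $F\in\mathbb C(E)$;
\item[(c)] $\int_\gamma\eta(F_1,F_2)=[F_1\diamond F_2]$ whenever $F_1,F_2\in\mathbb R(E)^\times$ and all their tame symbols are roots of unity.
\end{itemize}

Put $\lambda=i\sqrt2$ and $\omega=e^{2\pi i/3}$. Besides the origin $O$ and the point $P=(0,0)$ of order~2, we work with the points
\begin{alignat*}{4}
G&=(1,2), &\quad K&=(\omega,\omega^2), &\quad U&=(\lambda,\lambda), &\quad 2U&=(-2,2\lambda),\\
G+P&=(2,-4), &\quad K+P&=(2\omega^2,-2), &\quad U+P&=(-\lambda,\lambda), &\quad 2U+P&=(-1,-\lambda).
\end{alignat*}
They satisfy $K+\ol K=G$ and $U+\ol U=P$. Property (a) then gives
\begin{equation}
[O]=[P]=[2U]=[2U+P]=0,\qquad [U+P]=-[U].
\label{triv}
\end{equation}
We also write
$$
\kappa(A)=[K+A]+[\,\ol K+A],\qquad \partial A=(A)-(A+P).
$$
On the level of divisors, $\partial A\diamond\partial B=2\,\partial(A-B)$.

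Both loops used below are preimages, under a map $E\to\mathbb P^1$ of degree~2, of a simple arc that joins two branch points and avoids the other two. Such a preimage is a nonseparating simple closed curve. If complex conjugation maps it to itself reversing the orientation, its class is therefore $\pm\gamma$. Each loop passes through zeroes or poles of one of the two functions involved. At these points the other function has modulus~1, so a small detour does not change the integral of~$\eta$.

\begin{lemma}
\label{lem4}
We have $56L(E,2)/\pi=16\,\bigl|[U]\bigr|$.
\end{lemma}

\begin{proof}
The functions $F_1=X/\sqrt2$ and $F_2=(Y-X)/(Y+X)$ have divisors $-2\,\partial O$ and $\partial U-\partial(-U)$. We have $F_2=1$ on the support of the first divisor and $F_1=\pm i$ on the support of the second, so (c) applies. By \eqref{triv},
$$
[F_1\diamond F_2]=8[U]-8[U+P]=16[U].
$$
Consider the loop lying over $X=-z$, $0\le z\le\infty$. On it $Y/X=\pm i\sqrt{z-1+2/z}$, so conjugation reverses the loop, $|F_2|=1$, and $\arg F_2=\pm2\arccot\sqrt{z-1+2/z}$. Integration by parts on each of the two sheets gives
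$$
\int_\gamma\eta(F_1,F_2)=\pm4\int_0^\infty\arccot\sqrt{z-1+2/z}\;\frac{\d z}z.
$$
The claim follows from Proposition~\ref{prop3}.
\end{proof}

\begin{lemma}
\label{lem5}
We have $\pi\,\m(Q_6)=\bigl|[G]-[G+P]-\kappa(O)+\kappa(P)\bigr|$.
\end{lemma}

\begin{proof}
Define functions on $E$ by
$$
x=\frac{Y-2X}{X-2},\qquad \mu=\frac{Y+2}{X-1},\qquad y=-\frac{(\mu+1)(\mu+2)}\mu.
$$
Direct substitution shows that $(a-1)(2+y+y^{-1})+a^2=0$ for $a=2+x+x^{-1}$. By \eqref{Qab} this means $Q_6(x,xy)=0$. As $Q_6$ is tempered, the tame symbols of $x$ and $y$ are roots of unity.

The fibres of $\mu$ over $-1,-2,0,\infty$ are $\{K,\ol K\}$, $\{P,G+P\}$, $\{K+P,\ol K+P\}$ and $\{O,G\}$. Hence
$$
\operatorname{div}x=\partial G-\partial O,\qquad
\operatorname{div}y=\partial K+\partial\ol K-\partial O-\partial G.
$$
Using $G-K=\ol K$ we find
$$
[x\diamond y]=-4\bigl([G]-[G+P]-\kappa(O)+\kappa(P)\bigr).
$$

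The function $x$ has degree~2. The points $K$ and $\ol K+P$ both lie over $x=\omega$ and have $y=0$ and $y=\infty$, so $y\notin\mathbb C(x)$. Thus the two points in a fibre of $x$ carry the two roots $y^{\pm1}$ of the quadratic equation above, whose discriminant is $a^2(a^2+4a-4)$. For $|x|=1$, the roots lie off the unit circle precisely on the arc $a>2\sqrt2-2$, where they are real or infinite. The endpoints of this arc are branch points of~$x$. Conjugation acts on the preimage of the closed arc by $(x,y)\mapsto(x^{-1},y)$ and reverses it. On this loop $\eta(x,y)=-\log|y|\,\d\arg x$. The two sheets contribute equally, and Jensen's formula gives $\int_\gamma\eta(x,y)=\pm4\pi\,\m(Q_6)$. It remains to apply~(c).
\end{proof}

The next relation links the two lemmas.

\begin{proposition}
\label{prop4}
We have $3\bigl([G]-[G+P]-\kappa(O)+\kappa(P)\bigr)=16[U]$.
\end{proposition}

\begin{proof}
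For triples of points $\mathcal A=(A_i)$ and $\mathcal B=(B_j)$, put $\langle\mathcal A,\mathcal B\rangle=\sum_{i,j}[A_i-B_j]$. Let $\mathcal A,\mathcal B,\mathcal C$ be the fibres of a function $F$ of degree~3 over $\infty$, $0$ and some $c\in\mathbb C^\times$. Property (b) for $F/c$ reads
\begin{equation}
\langle\mathcal A,\mathcal B\rangle+\langle\mathcal B,\mathcal C\rangle+\langle\mathcal C,\mathcal A\rangle=0.
\label{three}
\end{equation}
We apply this to the five functions
\begin{gather*}
H_1=Y+X,\qquad H_2=Y,\qquad H_3=\frac{(Y+X)(Y+(1+\lambda)X+2)}{X(X+2)(X-\lambda)},\\
H_4=Y+(1+\lambda)X+2,\qquad H_5=\frac{(Y+X)(Y-(1+\lambda)X-2)}{(X-\lambda)^2}.
\end{gather*}
Their fibres are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|l|l}
F & c & \mathcal A & \mathcal B & \mathcal C\\ \hline
H_1 & -1 & O,\ O,\ O & P,\ -U,\ U+P & K,\ \ol K,\ -G\\
H_2+\lambda & \lambda-2 & O,\ O,\ O & -U,\ P-U,\ 2U+P & K+P,\ \ol K+P,\ -G\\
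H_3 & 1/(1-\lambda) & U,\ -2U,\ P & -U,\ -U,\ U+P & K,\ \ol K,\ P-G-U\\
H_4 & 2\lambda & O,\ O,\ O & -U,\ -U,\ 2U & U,\ G+P,\ P-G-U\\
H_5 & \lambda-1 & O,\ O,\ -U & P,\ U+P,\ -2U & -G,\ P-2U,\ G+U+P
\end{array}
$$
The columns $\mathcal A$ and $\mathcal B$ are read off from the linear factors; note that $Y=(1+\lambda)X+2$ is the tangent at~$U$. In column $\mathcal C$, the first two points are checked by substituting their coordinates. The third point is then forced, because all fibres of a function have the same sum on~$E$.

Abbreviate $u=[U]$, $v=[3U]$, $g_j=[G+jU]$ and $g_j'=[G+jU+P]$. Since $\ol U=P-U$, property (a) gives
\begin{gather*}
[P-3U]=v,\quad [G-U]=g_1',\quad [G-U+P]=g_1,\\
[G-2U]=g_2,\quad [G-2U+P]=g_2',\\
\kappa(P-U)=\kappa(U),\quad \kappa(U+P)=\kappa(-U),\quad \kappa(-2U)=\kappa(2U).
\end{gather*}
With these identities and \eqref{triv}, the five instances of \eqref{three} take the following form, in which the three pairings are kept separate:
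\begin{align*}
6u+\bigl(g_0'+2g_1'-\kappa(P)-2\kappa(U)\bigr)+\bigl(3\kappa(O)-3g_0\bigr)&=0,\\
0+\bigl(g_1+g_1'+g_2'-\kappa(U)-\kappa(-U)-\kappa(2U)\bigr)+\bigl(3\kappa(P)-3g_0\bigr)&=0,\\
(v-5u)+\bigl(2g_0'+g_2-3\kappa(U)\bigr)+\bigl(\kappa(P)+\kappa(-U)+\kappa(2U)-2g_1-g_2'\bigr)&=0,\\
6u+\bigl(u+2g_0'-2g_1'-g_2'+g_3'\bigr)+\bigl(3u+3g_0'-3g_1'\bigr)&=0,\\
4u+\bigl(v-g_0+g_0'-g_1+g_1'+g_2-g_3'\bigr)+\bigl(u-2g_0+g_1'+g_2'\bigr)&=0.
\end{align*}
Adding them with the weights $2,-1,-1,1,1$ leaves
\[
32u-6g_0+6g_0'+6\kappa(O)-6\kappa(P)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}}]
Lemma~\ref{lem5}, Proposition~\ref{prop4} and Lemma~\ref{lem4} give
$$
\pi\,\m(Q_6)=\frac{16}3\bigl|[U]\bigr|=\frac{56}{3\pi}L(E,2).
$$
Since $L(E,s)=L(E_4,s)$, the remaining equalities follow from \eqref{BZ} and~\eqref{FE}.
\end{proof}

\section{The third family and related comments}
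\label{sfinale}

The range of the second identity in \eqref{BZ} is also exact on the real line. In \cite{BZ17} this is supported by a numerical comparison at $k=3$, and a proof follows quickly from the formulae given there.

\begin{proposition}
For real $k$ with $|k|<16/(3\sqrt3)$, we have $\m(P_k)<\m(R_k)$.
\end{proposition}

\begin{proof}
Both measures are even in~$k$. Let $0<k<16/(3\sqrt3)$, $k\ne3$, and let $t_1<1/\sqrt3<t_2$ be the zeroes of $8t^3-8t+k$ in $(0,1)$. Section~1 and Propositions 4 and~5 of \cite{BZ17} give
$$
\frac{\d}{\d k}\bigl(\m(R_k)-\m(P_k)\bigr)
=-\frac1\pi\,\Re\int_{t_1^2}^{t_2^2}\frac{\d c}{\sqrt{c(1-c)(64c^2-48c+k^2)}}.
$$
The real part of the integrand is nonnegative. It is positive near $c=t_1^2$, where the quadratic factor equals $16t_1^2(1-2t_1^2)^2>0$. So $\m(R_k)-\m(P_k)$ decreases strictly on $[0,16/(3\sqrt3)]$, and by \eqref{BZ} it vanishes at the right endpoint.
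\end{proof}

Boyd's conjecture that $\m(P_k)/L'(E_k,0)$ is rational for every integer $k\ne0,\pm3$ is proved here only for $k=\pm4$. Both Lemma~\ref{lem1} and the five functions in Proposition~\ref{prop4} are particular to conductor~224, and we do not know a substitute for either that works uniformly in~$k$.

\end{document}
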